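\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[plain]{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proofclaim}{\par\noindent{\it Proof of claim}. }{\hfill$\lozenge$\par\addvspace{6pt}}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\deltil}{\tilde{\Delta}}
\newcommand{\delmax}{\Delta_{\max}}
\newcommand{\bidK}{\overleftrightarrow{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\phi}{\varphi}
\let\leq\leqslant
\let\geq\geqslant

\title{$(\Delta-k)$-dicolouring of digraphs: the exact threshold for locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

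\begin{document}
\maketitle

\begin{abstract}
In 2014, Molloy and Reed showed that, for large $\Delta$ and for $k$ up to about $\sqrt{\Delta}$, a graph of maximum degree $\Delta$ is $(\Delta-k)$-colourable as soon as each of its closed neighbourhoods is. We settle the corresponding problem for digraphs.

Let $\deltil(D)=\max_v\sqrt{d^+(v)\,d^-(v)}$, and let $N^\pm[v]$ consist of $v$ and the vertices joined to $v$ by arcs in both directions. We prove that, for large $\Delta$ and $c\geq\Delta+2-\sqrt{\Delta+1}$, a digraph $D$ with $\deltil(D)\leq\Delta$ can be partitioned into $c$ acyclic sets if and only if each set $N^\pm[v]$ can. The statement is false for every smaller $c\geq 1$. The case $c=\Delta-1$ gives the directed Borodin--Kostochka theorem of Harutyunyan, Kawarabayashi, Picasarri-Arrieta and Puig i Surroca.

It follows that, in this range, the obstructions to $(\Delta-k)$-dicolourability are joins of a complete digraph with a digraph on at most $4k$ vertices. For each large $\Delta$, our result also determines the complexity of $c$-dicolourability for all $c\geq3$, with at most one exception.

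The proof is built on the dense decomposition of digraphs introduced by the same four authors. We combine it with a random greedy procedure that spreads every colour evenly.
\end{abstract}

\section{Introduction}

A graph of maximum degree $\Delta$ can be coloured greedily with $\Delta+1$ colours, and much work has gone into understanding what prevents one from using slightly fewer. By Brooks' Theorem~\cite{brooks}, for $\Delta\geq3$ the only obstruction to $\Delta$-colourability is a clique of size $\Delta+1$. Borodin and Kostochka~\cite{bk} conjectured that, for $\Delta\geq 9$, the only obstruction to $(\Delta-1)$-colourability is a clique of size $\Delta$, and Reed~\cite{reed} proved this for large $\Delta$. With $\Delta-k$ colours other obstructions appear. Farzad, Molloy and Reed~\cite{fmr} described them for small $k$. They all lie in the closed neighbourhood of one vertex, and Molloy and Reed proved that this remains so until $k$ is about $\sqrt\Delta$.

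\begin{theorem}[{\sc Molloy--Reed}~\cite{mr}]\label{thm:mr}
Let $\Delta$ be large enough and let $k\geq0$ satisfy $(k+2)(k+3)\leq\Delta$. A graph of maximum degree at most $\Delta$ is $(\Delta-k)$-colourable if and only if each of its closed neighbourhoods is.
\end{theorem}

They also analysed the next value of $k$, and obtained a linear-time algorithm whenever $\Delta$ is a large constant and $(k+1)(k+2)\leq\Delta$. An earlier hardness result shows that one cannot go further.

\begin{theorem}[{\sc Emden-Weinert--Hougardy--Kreuter}~\cite{ehk}]\label{thm:ehk}
Let $k\geq 0$ and $\Delta$ satisfy $(k+1)(k+2)>\Delta\geq k+3$. Then $(\Delta-k)$-colourability is NP-complete on graphs of maximum degree at most $\Delta$.
\end{theorem}

\subsection*{The directed problem}

Following Neumann-Lara~\cite{nl}, a digraph is \textbf{$c$-dicolourable} if its vertices can be coloured with $c$ colours so that no directed cycle is monochromatic. The least such $c$ is its \textbf{dichromatic number} $\dic$. We measure degrees by
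\[
\deltil(D)=\max\Big\{\sqrt{d^+(v)\cdot d^-(v)} : v\in V(D)\Big\}.
\]
The hypothesis $\deltil(D)\leq\Delta$ holds in particular when all in- and out-degrees are at most $\Delta$. We write $N^\pm[v]=\{v\}\cup(N^+(v)\cap N^-(v))$, and we call $D$ \textbf{locally $c$-dicolourable} if $D[N^\pm[v]]$ is $c$-dicolourable for every vertex $v$. A graph can be viewed as a \textbf{symmetric} digraph, with two opposite arcs for each edge. Then $\dic$, $\deltil$ and $N^\pm[v]$ become the chromatic number, the maximum degree and the closed neighbourhood. The question behind Theorem~\ref{thm:mr} thus takes the following form.

\begin{problem}\label{prob:main}
Given a large integer $\Delta$, for which $c$ is every locally $c$-dicolourable digraph $D$ with $\deltil(D)\leq\Delta$ also $c$-dicolourable?
\end{problem}

To our knowledge, a positive answer was known only for $c\geq\Delta-1$. The case $c=\Delta$ is Mohar's directed Brooks' Theorem~\cite{mohar}. The case $c=\Delta-1$ is due to Harutyunyan, Kawarabayashi, Picasarri-Arrieta and Puig i Surroca~\cite{hkpp}. They showed that there are exactly two obstructions, $\bidK_\Delta$ and $\vec C_3\boxplus\bidK_{\Delta-2}$. Here $\bidK_n$ is the complete digraph on $n$ vertices, and $\boxplus$ joins two disjoint digraphs by all arcs in both directions. Their main tool is a dense decomposition of digraphs, and they expressed the hope that it would allow further results of Molloy and Reed to be carried over. More recently, Kawarabayashi and Picasarri-Arrieta~\cite{kp} proved that, for fixed $k$ and large $\Delta$, a digraph with $\deltil=\Delta$ and $\dic>\Delta-k$ contains a complete digraph on more than $\Delta-2k$ vertices. This is a necessary condition for an obstruction, but not a characterisation.

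Our main result answers Problem~\ref{prob:main} completely.

\begin{theorem}\label{thm:main}
There exists $\Delta_0\in\mathbb N$ such that, for all integers $\Delta\geq\Delta_0$ and $c\geq1$, the following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item $c\geq\Delta+2-\sqrt{\Delta+1}$.
\item Every locally $c$-dicolourable digraph $D$ with $\deltil(D)\leq\Delta$ is $c$-dicolourable.
\end{enumerate}
\end{theorem}

For $c=\Delta-k$ with $k\geq0$, condition (a) reads $(k+2)^2\leq\Delta+1$, or equivalently $(k+1)(k+2)<c$. The symmetric case of Theorem~\ref{thm:main} is covered by~\cite{mr}. We do not use that case, so our argument also gives a short proof of Theorem~\ref{thm:mr}.

\subsection*{Obstructions and complexity}

Theorem~\ref{thm:main} shows that, for each $k$, the obstructions come from a finite list that does not depend on $\Delta$.

\begin{corollary}\label{cor:obstructions}
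Let $\Delta\geq\Delta_0$ and $k\geq0$ be integers with $(k+2)^2\leq\Delta+1$, and let $D$ be a digraph with $\deltil(D)\leq\Delta$. Then $\dic(D)>\Delta-k$ if and only if $D$ contains $F\boxplus\bidK_{\Delta-k+1-\dic(F)}$ for some, possibly empty, digraph $F$ on at most $\min\{4k,\dic(F)+k\}$ vertices.
\end{corollary}

For $k=1$, inspecting the possible digraphs $F$ gives back the two obstructions of~\cite{hkpp}. The theorem also has an algorithmic consequence.

\begin{corollary}\label{cor:complexity}
Fix integers $\Delta\geq\Delta_0$ and $0\leq k\leq\Delta-3$. On digraphs with $\deltil\leq\Delta$, deciding $(\Delta-k)$-dicolourability takes linear time if $(k+2)^2\leq\Delta+1$, and is NP-complete if $(k+1)(k+2)>\Delta$. For each $\Delta$, at most one value of $k$ satisfies neither condition.
\end{corollary}

We do not determine the complexity for that last value, where the local criterion fails. We also do not know whether $\deltil$ can be replaced by the maximum out-degree in Theorem~\ref{thm:main}.

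\subsection*{The method}

We start as in~\cite{hkpp}, by splitting a minimum counterexample into sparse vertices and clusters that are close to complete digraphs. Sparse vertices are coloured first, using the colours that a random partial colouring repeats in their out-neighbourhoods. For $k=1$, the clusters can be classified into five types~\cite{hkpp}. For $k$ near $\sqrt\Delta$ they are far more varied. We instead partition each cluster into at most $c$ acyclic classes, as evenly as possible, and give distinct colours to the classes. Almost all classes are single vertices with few arcs leaving or entering the cluster. These form its \emph{core}, which is coloured by a perfect matching after the other classes.

Such a matching exists provided that no colour is forbidden at nearly all vertices of the core. We guarantee this in three ways. Classes with few arcs to the core are coloured by a random greedy procedure that spreads each colour evenly (Lemma~\ref{lem:greedy}). Classes with many arcs to the core receive distinct colours. A class that would on its own forbid its colour almost everywhere is merged beforehand with a class of the cluster (Lemma~\ref{lem:partners}).

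Several features of this plan come from the undirected proof of Molloy and Reed~\cite{mr}: treating the colour classes of a cluster as single vertices, separating the colours of heavily attached vertices, and ordering the clusters by their external degrees. Lemma~\ref{lem:greedy} takes the place of their iterated semi-random colouring. Finding the matchings among a few randomly sampled colours is an idea of Assadi, Chen and Khanna~\cite{ack}. What is specific to digraphs is that a colour is forbidden to an acyclic set only if it appears on both an in-neighbour and an out-neighbour. This lets us count arcs regardless of their direction, and is the reason why the exact threshold survives under a bound on $\deltil$ alone.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:lemmas} contains three general lemmas. In Section~\ref{sec:proof} we prove that (a) implies (b) in Theorem~\ref{thm:main}: Subsection~\ref{sec:structure} describes a minimum counterexample, and Subsection~\ref{sec:prob} colours it. The converse implication and the two corollaries are proved in Section~\ref{sec:consequences}.

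\section{Preliminaries}\label{sec:prelim}

\subsection{General notation on digraphs}

Digraphs are finite and have neither loops nor parallel arcs. Two opposite arcs form a \textbf{digon}. A \textbf{neighbour} is an in- or out-neighbour, and the arcs \textbf{between} two disjoint sets are those in either direction. We write $\delmax(D)$ for the largest in- or out-degree in $D$. A set of vertices is \textbf{acyclic} if it induces no directed cycle. A \textbf{partial dicolouring} colours some of the vertices so that each colour class is acyclic. A digraph is \textbf{vertex-critical} if deleting any vertex decreases $\dic$. We use that $\dic(H_1\boxplus H_2)=\dic(H_1)+\dic(H_2)$. For a function $w$ on vertices and a set $A$, we write $w(A)=\sum_{v\in A}w(v)$.

Throughout, $\Delta$ is assumed large, $\lambda=\ln\Delta$, and the constants in asymptotic notation are absolute.

\subsection{Probabilistic tools}

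An event is \textbf{negligible} if its probability is at most $\exp(-\lambda^{3/2})$. We use the Lov\'asz Local Lemma (see~\cite{book}) in the following form.

\begin{lemma}[{\sc Lov\'asz Local Lemma}]\label{lem:lll}
Consider finitely many negligible events determined by independent trials. If each event depends on $\Delta^{O(1)}$ trials and each trial affects $\Delta^{O(1)}$ events, then with positive probability none of the events occurs.
\end{lemma}

The next two inequalities can be found in~\cite{mcd}.

\begin{lemma}[{\sc Chernoff's Inequality}]\label{lem:chernoff}
Let $Z$ be a sum of independent random variables with values in $[0,b]$, let $\mu\geq\EE(Z)$, and let $x>0$. Then
\[
\PP(Z\geq\mu+x)\leq\exp\Big(\frac{-x^2}{b(2\mu+x)}\Big)
\qquad\text{and}\qquad
\PP(Z\leq\EE(Z)-x)\leq\exp\Big(\frac{-x^2}{2b\,\EE(Z)}\Big).
\]
In particular, the events $Z>2\mu+b\lambda^2$ and $Z<\frac12\EE(Z)-b\lambda^2$ are negligible.
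\end{lemma}

\begin{lemma}[{\sc McDiarmid's Inequality}]\label{lem:mcd}
If $Z$ is determined by $n$ independent trials, each of which can change $Z$ by at most $b$, then $\PP(Z\leq\EE(Z)-x)\leq\exp(-2x^2/(nb^2))$ for all $x>0$.
\end{lemma}

\subsection{Directed dense decompositions}

The following is~\cite[Lemma~9]{hkpp}, with $\varepsilon=1/100$ and $d=\delmax^{0.6}$.

\begin{lemma}[{\sc Dense Decomposition Lemma}~\cite{hkpp}]\label{lem:ddl}
Let $D$ be a digraph such that $M=\delmax(D)$ is large enough, and let $d=M^{0.6}$. Then $V(D)$ has a partition into sets $X_1,\dots,X_t,S$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item Each $X_i$ satisfies $M-300d<|X_i|<M+1+4d$.
\item At most $800dM$ arcs leave each $X_i$, and at most $800dM$ enter it.
\item A vertex lies in $X_i$ exactly when it has at least $0.99M$ out-neighbours in $X_i$.
\item The out-neighbourhood of a vertex of $S$ spans at most $M(M-1)-dM$ arcs.
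\end{enumerate}
\end{lemma}

\section{Three colouring lemmas}\label{sec:lemmas}

The first lemma turns a small obstruction into a local one. It follows from Stehl\'ik's directed version~\cite{stehlik} of a theorem of Gallai. We give a direct proof, by a crown argument as in~\cite{cfj}. A vertex is \textbf{universal} if it forms a digon with every other vertex.

\begin{lemma}\label{lem:universal}
Every vertex-critical digraph $H$ with $|V(H)|<\frac43\dic(H)$ has a universal vertex.
\end{lemma}
\begin{proof}
Let $n=|V(H)|$, and let $G$ be the graph on $V(H)$ whose edges are the pairs that do not form a digon. In an optimal dicolouring of $H$, let $I$ be the set of vertices that are alone in their class. Then $I$ is independent in $G$, and $|I|\geq2\dic(H)-n>n/2$. Hence $|N_G(I)|<|I|$. Choose an inclusion-minimal $I'\subseteq I$ with $|N_G(I')|<|I'|$, and let $A=N_G(I')$. If $A$ is empty, the vertices of $I'$ are universal.

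Suppose that $A$ is not empty, and let $u\in I'$. By minimality and Hall's Theorem, $G$ has a matching of $I'\setminus\{u\}$ into $A$. It covers $A$, since $|A|<|I'|$. So $I'\cup A$ can be partitioned into $|I'|$ acyclic sets. As the vertices of $I'$ are universal in $H-A$, we get
\[
\dic(H)\leq|I'|+\dic(H-A-I')=\dic(H-A),
\]
which contradicts criticality.
\end{proof}

The second lemma says that a greedy list colouring can be made to use each colour at most a polylogarithmic factor more often than a uniformly random choice would.

\begin{lemma}\label{lem:greedy}
Let $H$ be a digraph on a vertex-set $V$ with $\delmax(H)\leq\Delta^2$, and let $\ell>0$. Suppose that each vertex $v$ has a list $L(v)\subseteq[\Delta]$ with
\[
|L(v)|\geq\max\{\ell,\ d^+(v)+\lambda^5\}.
\]
Let $\mathcal W$ be a family of functions $V\to[0,1]$ whose supports have size at most $\Delta^2$, with each vertex in at most $\Delta^2$ supports. Then one can choose a colour $\phi(v)\in L(v)$ and a \emph{rank} $\rho(v)\in\mathbb N$ for every vertex so that:
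\begin{enumerate}[label={\rm(\roman*)}]
\item $\phi(u)\neq\phi(v)$ for every arc $uv$ with $\rho(v)\leq\rho(u)$; and
\item $w(\phi^{-1}(a))\leq\lambda^7\big(w(V)/\ell+1\big)$ for every $w\in\mathcal W$ and every colour $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta=\lambda^{-3}$, $\beta=1-\theta$ and $J=\lceil3\lambda^4\rceil$, so that $\beta^J\leq\Delta^{-3}$. Choose the ranks independently in $\{0,\dots,J\}$, with $\PP(\rho(v)\geq j)=\beta^j$. Let $V_j$ be the set of vertices of rank $j$. A vertex lies in $V_j$ with probability $\theta\beta^j$ if $j<J$, and with probability at most $\Delta^{-3}$ if $j=J$. By Lemmas~\ref{lem:lll} and~\ref{lem:chernoff}, we can fix the ranks so that, for all $v\in V$, $w\in\mathcal W$ and $0\leq j\leq J$,
\begin{align}
|N^+(v)\cap(V_j\cup\dots\cup V_J)|&\geq\tfrac12\beta^jd^+(v)-\lambda^2,\label{eq:later}\\
|N^+(v)\cap V_j|&\leq2\theta\beta^jd^+(v)+2\lambda^2,\label{eq:same}\\
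w(V_j)&\leq2\theta\beta^jw(V)+2\lambda^2.\label{eq:weight}
\end{align}

We colour $V_0,\dots,V_J$ in turn. For $v\in V_j$, let $A(v)$ be the set of colours of $L(v)$ that appear on no out-neighbour of smaller rank. By~\eqref{eq:later},
\[
|A(v)|\geq|L(v)|-d^+(v)+\tfrac12\beta^jd^+(v)-\lambda^2\geq\tfrac12\beta^j|L(v)|+\tfrac13\lambda^5.
\]
Each $v\in V_j$ samples $m=\lceil\lambda^2\rceil$ colours from $A(v)$, uniformly and independently. By~\eqref{eq:same}, its out-neighbours in $V_j$ sample at most $m(2\theta\beta^jd^+(v)+2\lambda^2)\leq\frac12|A(v)|$ colours in total. So the probability that they sample every colour sampled by $v$ is at most $2^{-m}$, which is negligible.

Fix $w\in\mathcal W$ and a colour $a$. By~\eqref{eq:weight}, the vertices of $V_j$ that sample $a$ have expected total weight at most
\[
\frac{m\,(2\theta\beta^jw(V)+2\lambda^2)}{\frac12\beta^j\ell+\frac13\lambda^5}\leq\frac{w(V)}{\ell}+1.
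\]
By Lemma~\ref{lem:chernoff}, the event that their weight exceeds $2w(V)/\ell+2+\lambda^2$ is negligible.

By Lemma~\ref{lem:lll}, some outcome avoids both kinds of events. Give each $v\in V_j$ a colour sampled by $v$ and by none of its out-neighbours in $V_j$. This ensures (i). Summing the bound on the weights over the $J+1\leq4\lambda^4$ ranks gives (ii).
\end{proof}

The third lemma is a standard estimate, which we use to colour the cores.

\begin{lemma}\label{lem:matching}
Let $G$ be a bipartite graph with parts $K$ and $P$, both of size $n$, where $\Delta/2\leq n\leq\Delta$. Suppose that the vertices of $K$ have degree at least $n-n/1000$, and those of $P$ have degree at least $n/250$. Keep each edge independently with probability $\lambda^3/\Delta$. Then the event that the kept edges contain no perfect matching is negligible.
\end{lemma}
\begin{proof}
If there is no perfect matching, Hall's Theorem gives $A\subseteq K$ and $B\subseteq P$ with $|A|+|B|=n+1$ and no kept edge between them. Let $m=\min\{|A|,|B|\}\geq1$. If $|B|\geq n/500$, then $G$ has at least $|A||B|/2\geq mn/4$ edges between $A$ and $B$. Otherwise $|K\setminus A|<n/500$, and each vertex of $B$ has at least $n/500$ neighbours in $A$. In both cases there are at least $mn/500$ such edges. The probability in question is thus at most $\sum_{m\geq1}2n^{2m}\exp(-m\lambda^3/1000)$.
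\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section we show that (a) implies (b). Suppose that (a) holds, and let $D$ be a counterexample to (b) with as few vertices as possible. The hypotheses of (b) pass to induced subdigraphs, so every proper induced subdigraph of $D$ is $c$-dicolourable. In particular, all in- and out-degrees are at least $c$, since a vertex of smaller in- or out-degree could be coloured last. Hence $k=\Delta-c$ is non-negative, and (a) gives
\begin{equation}\label{eq:threshold}
(k+1)(k+2)\leq c-1\qquad\text{and}\qquad k+1\leq\sqrt\Delta.
\end{equation}

\subsection{Structure of a minimum counterexample}\label{sec:structure}

We first replace the bound on the geometric mean by linear bounds.

\begin{lemma}\label{lem:degrees}
Every vertex $v$ satisfies $d^+(v),d^-(v)\leq\Delta+k$ and $d^+(v)+d^-(v)\leq2\Delta$.
\end{lemma}
\begin{proof}
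The smaller of the two degrees equals $\Delta-y$ for some $0\leq y\leq k$. By~\eqref{eq:threshold}, $(\Delta-y)(\Delta+y+1)=\Delta^2+\Delta-y(y+1)>\Delta^2$. So the larger one is at most $\Delta+y$.
\end{proof}

Apply Lemma~\ref{lem:ddl} to $D$. We call the sets $X_i$ \textbf{clusters} and the vertices of $S$ \textbf{sparse}. Since $\delmax(D)=\Delta+O(\sqrt\Delta)$, the following hold for every cluster $X$.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} We have $|X|=\Delta+O(\Delta^{0.6})$, and $O(\Delta^{1.6})$ arcs have exactly one end in $X$.
\item\label{D2} A vertex of $X$ has at least $0.98\Delta$ out-neighbours in $X$, and at most $\Delta/80$ outside $X$.
\item\label{D3} A vertex outside $X$ has at most $0.995\Delta$ out-neighbours in $X$.
\item\label{D4} The out-neighbourhood of a sparse vertex spans at most $\Delta^2-0.99\Delta^{1.6}$ arcs.
\end{enumerate}

\begin{lemma}\label{lem:cluster}
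Every cluster induces a $c$-dicolourable subdigraph.
\end{lemma}
\begin{proof}
Otherwise the cluster contains a vertex-critical induced subdigraph $H$ with $\dic(H)=c+1$. By~\ref{D1} and Lemma~\ref{lem:universal}, $H$ has a universal vertex $v$. Then $V(H)\subseteq N^\pm[v]$, and $D$ is not locally $c$-dicolourable.
\end{proof}

Each cluster $X$ can therefore be partitioned into exactly $\min\{c,|X|\}$ non-empty acyclic sets. We fix such a partition minimising the sum of the squares of the sizes, and call its parts the \textbf{classes} of $X$. A vertex that forms a class by itself is a \textbf{single}. By~\ref{D1}, all but $O(\Delta^{0.6})$ vertices of $X$ are singles. A class is \textbf{small} if it has at most three vertices, and \textbf{big} otherwise. A cluster is \textbf{rigid} if it has a big class, in which case it has exactly $c$ classes.

An arc is \textbf{external} for a set $B$ of vertices if exactly one of its ends is in $B$, and the other end lies in no cluster that meets $B$. We write $e(B)$ for the number of such arcs. For a rigid cluster $X$, we define
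\[
\eta(X)=\sum_{|T|\geq3}(|T|-1)\qquad\text{and}\qquad\delta(X)=k+1-\eta(X),
\]
where the sum is over the classes $T$ of $X$ with at least three vertices.

\begin{lemma}\label{lem:rigid}
Let $X$ be a rigid cluster.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $T$ and $U$ are classes of $X$ with $|U|\leq|T|-2$, then every vertex of $T$ has an in-neighbour and an out-neighbour in $U$.
\item Every single of $X$ has at most $2\delta(X)$ external arcs. In particular, $\delta(X)\geq0$.
\item At most $3\delta(X)$ classes of $X$ have size two.
\end{enumerate}
\end{lemma}
\begin{proof}
If (i) fails for $x\in T$, then $U\cup\{x\}$ is acyclic, and moving $x$ to $U$ decreases the sum of squares.

Let $u$ be a single, and let $U$ be another class with $|U|\leq2$. Suppose that $U\cup\{u\}$ is acyclic. Uniting these two classes increases the sum of squares by $2|U|\leq4$. Splitting one vertex off a big class $T$ restores the number of classes and decreases the sum by $2|T|-2\geq6$, a contradiction. So $u$ has an in-neighbour and an out-neighbour in $U$. By (i), $u$ also forms a digon with every vertex in a class of size at least three. There are thus at least $2(c-1)+2\eta(X)=2\Delta-2\delta(X)$ arcs between $u$ and $X\setminus\{u\}$. Now (ii) follows from Lemma~\ref{lem:degrees}.

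Let $s$ be the number of singles, and $p$ the number of classes of size two. Each such class receives at least $s$ arcs from the singles. By~\ref{D2}, it sends at least $1.96\Delta-O(\Delta^{0.6})\geq1.9s$ arcs to them. This is $0.9s$ more than we counted above. Summing the degrees of the singles gives $s(2\Delta-2\delta(X))+0.9ps\leq2\Delta s$, which implies (iii).
\end{proof}

The next lemma is where the exact value of the threshold matters.

\begin{lemma}\label{lem:big}
Let $T$ be a big class of a cluster $X$, and let $g=k+2-|T|$. Then either $e(T)\leq1.2\Delta$, or all of the following hold:
\begin{enumerate}[label={\rm(\roman*)}]
\item $g\geq\max\{1,\delta(X)\}$;
\item $\frac12e(T)\leq(k+1)(k+2-g)\leq c-1-g(k+1)$; and
\item at most $3g$ classes of $X$ other than $T$ have more than one vertex.
\end{enumerate}
In either case, $\frac12e(T)\leq c-k-2$.
\end{lemma}
\begin{proof}
Let $t=|T|$, $\eta=\eta(X)$ and $\delta=\delta(X)$. Let $j$ be the number of classes of $X$ of size at least $t-1$, including $T$. By Lemma~\ref{lem:rigid}(i), each vertex of $T$ is incident with at least $2(c-j)$ arcs inside $X$. Hence $\frac12e(T)\leq t(k+j)$.

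Assume first that $j\geq2$. As $t-1\geq3$, we have $j(t-2)+1\leq\eta\leq k+1$. So $2j\leq j(t-2)\leq k$ and $t-2\leq k/2$. Therefore
\[
t(k+j)=(t-2)k+(t-2)j+2k+2j\leq\tfrac12k^2+4k\leq0.6\Delta.
\]

Assume now that $j=1$. Then (ii) follows from~\eqref{eq:threshold}. We have $g-\delta=\eta-(t-1)\geq0$, and each class other than $T$ with at least three vertices contributes at least $2$ to this quantity. With Lemma~\ref{lem:rigid}(iii), the number of classes in (iii) is at most $\frac12(g-\delta)+3\delta\leq3g$.

It remains to exclude $g=0$. In that case $\delta=0$, and $X$ consists of $T$ and $c-1$ singles with no external arcs. Take a $c$-dicolouring of $D-X$. By (ii), at most $c-1$ external arcs leave $T$, or at most $c-1$ enter it. Give $T$ a colour that does not appear on the other ends of those arcs, and give the remaining $c-1$ colours to the singles. This is a $c$-dicolouring of $D$, a contradiction.
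\end{proof}

A big class $T$ is \textbf{tight} if $\frac12e(T)>c-\Delta^{3/4}$. A tight class satisfies (i)--(iii) of Lemma~\ref{lem:big}, and (ii) then gives
\begin{equation}\label{eq:tight}
k\geq\tfrac12\sqrt\Delta\qquad\text{and}\qquad\delta(X)\leq g\leq2\Delta^{1/4}.
\end{equation}

By~\ref{D3}, no vertex outside a cluster sends arcs to nearly all of it. A big class may do so, and we now deal with this. A big class $T$ \textbf{covers} a rigid cluster $X$ disjoint from $T$ if more than $0.995\Delta$ arcs go from $T$ to the singles of $X$, and more than $0.995\Delta$ go from these singles to $T$. Since $e(T)\leq2\Delta$, a class covers at most one cluster. A \textbf{partner} of $T$ is then a small class $U$ of $X$ such that $T\cup U$ is acyclic.

\begin{lemma}\label{lem:partners}
A rigid cluster $X$ is covered by at most $2\delta(X)$ classes, and these classes can be given pairwise distinct partners.
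\end{lemma}
\begin{proof}
Let $\delta=\delta(X)$. By Lemma~\ref{lem:rigid}(ii), the singles of $X$ have at most $2\delta\Delta$ external arcs in total. Each covering class accounts for more than $\Delta$ of them, which proves the first statement.

Let $T$ cover $X$. If $U$ is a class of $X$ and $T\cup U$ is not acyclic, then there are at least two arcs between $T$ and $U$. By Lemma~\ref{lem:big}, this happens for at most $c-k-2$ of the $c$ classes. At most $\eta(X)$ classes are big, so $T$ has at least $k+2-\eta(X)=\delta+1$ partners.

Suppose that Hall's condition fails, so that some $m$ covering classes have fewer than $m$ partners altogether. Then $m>\delta+1$. Since $m\leq2\delta=O(\sqrt\Delta)$, some single $u$ of $X$ is a partner of none of them. Then $u$ has at least $2m>2\delta$ external arcs, contrary to Lemma~\ref{lem:rigid}(ii).
\end{proof}

Fix partners as in Lemma~\ref{lem:partners}, and call the union of a covering class and its partner a \textbf{merged set}. Merged sets are acyclic and pairwise disjoint. Each of them meets exactly two clusters, both rigid, in one class each. We partition $V(D)$ into acyclic \textbf{blocks}: the merged sets, the classes contained in no merged set, and the individual sparse vertices. Every block will be monochromatic.

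The \textbf{core} $K_X$ of a cluster $X$ is the set of its singles that lie in no merged set and have at most $\Delta^{0.7}$ external arcs. For a block $B$ disjoint from $X$, let $r(B,X)$ be the number of arcs between $B$ and $K_X$. If $B$ meets $X$, let $r(B,X)=0$. We say that $B$ is \textbf{heavy} for $X$ if $r(B,X)\geq\Delta^{0.9}$, and \textbf{light} for $X$ otherwise. Let $S_0$ be the set of sparse vertices that are light for every cluster. A \textbf{unit} is a block that is neither a core vertex nor a vertex of $S_0$. Only units can be heavy.

\begin{lemma}\label{lem:blocks}
Let $X$ be a cluster and $B$ a block.
\begin{enumerate}[label={\rm(\roman*)}]
\item We have $|K_X|\geq\Delta-O(\Delta^{0.9})$. The number of units meeting $X$ is $O(\Delta^{0.9})$. It is $O(\sqrt\Delta)$ if $X$ is rigid, and at most $5g+1$ if $X$ has a tight class of size $k+2-g$.
\item The sum $r_X$ of $r(B',X)$ over all blocks $B'$ is $O(\Delta^{1.6})$. It is at most $4\Delta^{5/4}$ if $X$ has a tight class.
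\item The number of blocks heavy for $X$ is $O(\Delta^{0.7})$, and $B$ is heavy for $O(\Delta^{0.1})$ clusters.
\item If $B$ is a small class or a merged set, then at most $\Delta/20$ external arcs leave $B$.
\item Suppose that $B$ is disjoint from $X$, and that $X$ is rigid or $B$ is not a big class. Then at most $0.995\Delta$ vertices of $K_X$ have both an in-neighbour and an out-neighbour in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\ref{D1}, $O(\Delta^{0.9})$ singles have more than $\Delta^{0.7}$ external arcs. If $X$ is rigid there are none, by Lemma~\ref{lem:rigid}(ii). A rigid cluster has at most $\eta(X)+3\delta(X)$ classes with more than one vertex, and at most $2\delta(X)$ singles in merged sets. Together with Lemma~\ref{lem:big}, this gives (i).

Statement (ii) follows from~\ref{D1}, Lemma~\ref{lem:rigid}(ii) and~\eqref{eq:tight}. Statement (iii) follows from (ii) and from $e(B)=O(\Delta)$, which holds by Lemmas~\ref{lem:degrees} and~\ref{lem:big}.

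By~\ref{D2}, at most $3\Delta/80$ external arcs leave a small class. A covering class has at most $\Delta/100$ external arcs whose other end is outside the cluster it covers. This proves (iv).

Finally, (v) follows from~\ref{D3} if $B$ is a sparse vertex, and from (iv) if $B$ is a small class or a merged set. A block that is a big class lies in no merged set, so it does not cover the rigid cluster $X$, and (v) holds again.
\end{proof}

\subsection{The probabilistic analysis}\label{sec:prob}

Consider a partial $c$-dicolouring of $D$ in which every block is either uncoloured or entirely coloured with one colour. A cluster $X$ is \textbf{open} if $K_X$ is uncoloured. The \textbf{load} of a colour $a$ on $X$ is the sum of $r(B,X)$ over the blocks $B$ of colour $a$ that are light for $X$. The partial dicolouring is \textbf{$i$-good} if:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} coloured blocks that meet a common cluster have distinct colours;
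\item\label{G2} coloured blocks that are heavy for a common open cluster have distinct colours; and
\item\label{G3} every colour has load at most $i\Delta^{0.95}$ on every open cluster.
\end{enumerate}

Whenever we apply Lemma~\ref{lem:greedy}, the vertices of $H$ are blocks, and $\mathcal W$ has one function $w_X$ for each open cluster $X$. We set $w_X(B)=r(B,X)/\Delta^{0.9}$ if $B$ is light for $X$, and $w_X(B)=0$ otherwise. The conditions on the supports hold because $r_X=O(\Delta^{1.6})$ and $e(B)=O(\Delta)$. Conclusion (ii) of that lemma says that the load of each colour on $X$ increases by at most
\begin{equation}\label{eq:load}
\lambda^7\big(r_X/\ell+\Delta^{0.9}\big).
\end{equation}
This is less than $\Delta^{0.95}$ as long as $r_X/\ell\leq\Delta^{0.9}$.

We begin with $S_0$. The first half of the proof is the usual argument for sparse vertices, see~\cite{book,hkpp}.

\begin{lemma}\label{lem:sparse}
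There is a $2$-good partial dicolouring whose set of coloured vertices is $S_0$.
\end{lemma}
\begin{proof}
Each $v\in S_0$ chooses $\psi(v)\in[10c]$ uniformly and independently. It receives the colour $\psi(v)$ if $\psi(v)\leq c$, unless it has both an in-neighbour and an out-neighbour in $S_0$ that made the same choice. The result is a partial dicolouring. For $v\in S_0$, let $N_v=N^+(v)\cap S_0$.

\begin{claim}\label{claim:repeats}
Let $v\in S_0$ satisfy $|N_v|>\Delta-\Delta^{0.6}/10$. Except on two negligible events, at least $\Delta^{0.6}/1000$ colours appear twice in $N_v$.
\end{claim}
\begin{proofclaim}
We have $|N_v|(|N_v|-1)\geq\Delta^2-0.21\Delta^{1.6}$. By~\ref{D4}, at least $\Delta^{1.6}/3$ unordered pairs in $N_v$ do not form a digon. Call $a\in[c]$ \emph{promising} if exactly two vertices of $N_v$ choose $a$, and they do not form a digon. The number $Y$ of promising colours satisfies
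\[
\EE(Y)\geq c\cdot\frac{\Delta^{1.6}}3\cdot\frac1{(10c)^2}\Big(1-\frac{|N_v|}{10c}\Big)\geq\frac{\Delta^{0.6}}{400}.
\]
It is determined by at most $2\Delta$ choices, each of which changes it by at most $2$. By Lemma~\ref{lem:mcd}, the event $Y<\Delta^{0.6}/500$ is negligible.

Now fix the choices on $N_v$, with $Y\geq\Delta^{0.6}/500$. A vertex of $S_0\setminus N_v$ is a \emph{spoiler} if it chooses a promising colour and is a neighbour of one of the two vertices of $N_v$ that chose this colour. The number of spoilers is a sum of independent indicators, of expectation at most $Y\cdot4\Delta/(10c)\leq0.41Y$. By Lemma~\ref{lem:chernoff}, the event that it exceeds $Y/2$ is negligible. If a promising colour has no spoiler, then each of its two vertices is incident with at most one arc whose other end made the same choice. So both receive that colour.
\end{proofclaim}

By Lemma~\ref{lem:chernoff}, two further kinds of events are negligible. The first is that more than $\Delta/4$ vertices of a given $N_v$ choose a value in $[c]$. The second is that $\sum_{\psi(u)=a}r(u,X)>\Delta^{0.95}$ for a given cluster $X$ and colour $a$. Indeed, this sum has expectation $O(\Delta^{0.6})$ and terms at most $\Delta^{0.9}$. By Lemma~\ref{lem:lll}, some outcome avoids these events and those of Claim~\ref{claim:repeats}. It yields a $1$-good partial dicolouring.

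Let $H$ be the subdigraph induced by the uncoloured vertices of $S_0$. For $v\in V(H)$, let $L(v)$ be the set of colours of $[c]$ that do not appear in $N_v$. Then $|L(v)|\geq\Delta/2$. If $|N_v|\leq\Delta-\Delta^{0.6}/10$, then $|L(v)|-d_H^+(v)\geq\Delta^{0.6}/10-k$. Otherwise, $|L(v)|-d_H^+(v)\geq c-(\Delta+k)+\Delta^{0.6}/1000$. Both bounds exceed $\lambda^5$, so Lemma~\ref{lem:greedy} applies with $\ell=\Delta/2$.

A monochromatic directed cycle would contain a vertex of $H$. Take one of largest rank. Its successor on the cycle has a different colour, either by the definition of the lists or by Lemma~\ref{lem:greedy}(i). So we obtain a partial dicolouring, and it is $2$-good by~\eqref{eq:load}.
\end{proof}

The remaining blocks are coloured in three rounds. Each round colours first some units, and then some cores.
\begin{description}
\item[Round 1.] The sparse vertices outside $S_0$ and the units contained in non-rigid clusters. Then the cores of the non-rigid clusters.
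\item[Round 2.] All other units, except those that are tight classes. Then the cores of the rigid clusters that meet no uncoloured unit.
\item[Round 3.] The units that are tight classes. Then the remaining cores.
\end{description}
In this order, all units meeting a cluster are coloured before its core. Moreover, every cluster that is open during Round~2 or~3 is rigid, and every cluster that is open during Round~3 has a tight class.

\begin{lemma}\label{lem:units}
An $i$-good partial dicolouring at the start of a round extends to the units of that round so that it is $(i+1)$-good.
\end{lemma}
\begin{proof}
Let $\mathcal U$ be the set of units of the round. Let $\ell=\frac12\Delta^{3/4}$ in Rounds~1 and~2, and $\ell=\frac13\sqrt\Delta$ in Round~3. Two distinct units are \emph{rivals} if they meet a common cluster or are heavy for a common open cluster. An external arc of $B\in\mathcal U$ is \emph{relevant} if its other end is coloured or lies in a unit of $\mathcal U$. Let $E_B$ be the smaller of two sets: the relevant arcs leaving $B$, and the relevant arcs entering $B$. Let $f(B)$ be $|E_B|$ plus the number of rivals of $B$.

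\begin{claim}\label{claim:slack}
Every $B\in\mathcal U$ satisfies $f(B)\leq c-\ell$.
\end{claim}
\begin{proofclaim}
We use Lemma~\ref{lem:blocks} throughout. By its part (iii), $O(\Delta^{0.8})$ units are heavy for a cluster for which $B$ is heavy. If $B$ is a small class or a merged set, then $f(B)\leq\Delta/20+O(\Delta^{0.9})$. So assume that $B$ is a sparse vertex or a big class. Then $e(B)\leq2\Delta$, and $O(\sqrt\Delta)$ units meet a common cluster with $B$.

If $B$ is heavy for an open cluster, then at least $\Delta^{0.9}$ of its external arcs are not relevant. Hence $f(B)\leq\Delta-\frac12\Delta^{0.9}+O(\Delta^{0.8})\leq c-\ell$. This case includes all sparse vertices in $\mathcal U$, as every cluster is open at the start of Round~1.

Otherwise $B$ is a big class, and all its rivals meet its cluster. If $B$ is not tight, then $f(B)\leq c-\Delta^{3/4}+O(\sqrt\Delta)\leq c-\ell$. If $B$ is tight, then we are in Round~3. With $g=k+2-|B|\geq1$, Lemma~\ref{lem:big} and~\eqref{eq:tight} give
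\[
f(B)\leq c-1-g(k+1)+5g\leq c-(k-4)\leq c-\ell.
\]
\end{proofclaim}

Let $L(B)$ be the set of colours of $[c]$ that appear neither on a rival of $B$ nor on an end of an arc of $E_B$. Define a digraph $H$ on $\mathcal U$, with an arc from $B$ to $B'\neq B$ if $B'$ is a rival of $B$ or contains an end of an arc of $E_B$. Then $\delmax(H)=O(\Delta)$, and $|L(B)|\geq d_H^+(B)+\ell$ by Claim~\ref{claim:slack}. We colour $\mathcal U$ using Lemma~\ref{lem:greedy}.

Rivals in $\mathcal U$ form digons in $H$, so they receive distinct colours whatever their ranks. Thus~\ref{G1} and~\ref{G2} hold. By Lemma~\ref{lem:blocks}(ii), every open cluster $X$ has $r_X/\ell=O(\Delta^{0.85})$ in Rounds~1 and~2, and $r_X/\ell=O(\Delta^{3/4})$ in Round~3. So~\ref{G3} follows from~\eqref{eq:load}.

Suppose that there is now a monochromatic directed cycle. It meets a unit of $\mathcal U$, and we let $B$ be such a unit of largest rank. Since $B$ is acyclic, the cycle has an arc leaving $B$ and an arc entering $B$. By~\ref{G1} both arcs are external, so both are relevant, and one of them lies in $E_B$. Its other end was either coloured before the round, or lies in an out-neighbour of $B$ in $H$ whose rank is at most that of $B$. In both cases its colour differs from that of $B$, a contradiction.
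\end{proof}

\begin{lemma}\label{lem:cores}
Let $i\leq7$. An $i$-good partial dicolouring obtained after the units of a round extends to the cores of that round so that it is $(i+1)$-good.
\end{lemma}
\begin{proof}
Let $\mathcal X$ be the set of clusters whose cores belong to the round, and let $K$ be the union of these cores. A cluster $X\in\mathcal X$ has at most $c$ classes, so we can fix a set $P_X\subseteq[c]$ of $|K_X|$ colours that are used on no unit meeting $X$. Each vertex of $K$ samples each colour independently with probability $\lambda^3/\Delta$. A pair $(u,a)\in K_X\times P_X$ is \emph{admissible} if:
\begin{itemize}
\item $u$ does not have both an in-neighbour and an out-neighbour of colour $a$; and
\item no neighbour of $u$ in $K\setminus K_X$ samples $a$.
\end{itemize}
The admissible pairs form a bipartite graph $G_X$, which does not depend on the samples of $K_X$. We consider three kinds of events.
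\begin{enumerate}[label=(\arabic*)]
\item A given vertex of $K$ samples more than $3\lambda^3$ colours.
\item For a given open cluster $X$ and colour $a$, the sum of $r(u,X)$ over the vertices $u\in K$ that sample $a$ exceeds $\Delta^{0.95}$.
\item For a given $X\in\mathcal X$, the graph $G_X$ satisfies the hypotheses of Lemma~\ref{lem:matching}, but has no perfect matching made of pairs $(u,a)$ such that $u$ samples $a$.
\end{enumerate}
Events (1) and (2) are negligible by Lemma~\ref{lem:chernoff}, since the sum in (2) has expectation $O(\lambda^3\Delta^{0.6})$ and terms at most $\Delta^{0.7}$. Events (3) are negligible by Lemma~\ref{lem:matching}, applied after fixing the samples outside $K_X$. By Lemma~\ref{lem:lll}, we can fix an outcome avoiding all of them.

\begin{claim}\label{claim:degrees}
For every $X\in\mathcal X$, the graph $G_X$ satisfies the hypotheses of Lemma~\ref{lem:matching}.
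\end{claim}
\begin{proofclaim}
Let $n=|K_X|$, so that $\Delta-O(\Delta^{0.9})\leq n\leq\Delta$. No colour of $P_X$ appears on a block meeting $X$. A vertex $u\in K_X$ has at most $\Delta^{0.7}$ neighbours outside $X$, and each of them rules out at most $3\lambda^3$ colours. So $u$ has degree at least $n-n/1000$ in $G_X$.

Now let $a\in P_X$. By~\ref{G3}, at most $7\Delta^{0.95}$ vertices of $K_X$ have a neighbour in a light block of colour $a$. At most $\Delta^{0.95}$ have a neighbour in $K\setminus K_X$ that samples $a$. By~\ref{G2}, at most one block $B$ of colour $a$ is heavy for $X$. Any other vertex $u$ for which $(u,a)$ is not admissible has both an in-neighbour and an out-neighbour in $B$. If $B$ is a big class, then we are in Round~2 or~3, and $X$ is rigid. Hence Lemma~\ref{lem:blocks}(v) applies, and $a$ has degree at least $n-8\Delta^{0.95}-0.995\Delta\geq n/250$ in $G_X$.
\end{proofclaim}

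By Claim~\ref{claim:degrees}, each $G_X$ has a perfect matching made of sampled pairs, and we colour $K_X$ accordingly. No two neighbours in $K$ receive the same colour. By admissibility, no vertex of $K$ then has both an in-neighbour and an out-neighbour of its own colour. So no monochromatic directed cycle is created. Condition~\ref{G1} holds by the choice of $P_X$, and~\ref{G2} holds because core vertices are light. Condition~\ref{G3} holds because no event (2) occurs.
\end{proof}

Start from the partial dicolouring of Lemma~\ref{lem:sparse}, and apply Lemmas~\ref{lem:units} and~\ref{lem:cores} in each of the three rounds. We obtain an $8$-good partial dicolouring in which every block is coloured. So $D$ is $c$-dicolourable, and this contradiction shows that (a) implies (b).

\section{Sharpness and consequences}\label{sec:consequences}

For the converse implication we use the gadget behind Theorem~\ref{thm:ehk}, called a reducer in~\cite{mr}.

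\begin{proof}[Proof that {\rm(b)} implies {\rm(a)} in Theorem~\ref{thm:main}]
Suppose that (a) fails, and let $k=\Delta-c$. Then $k\geq1$ and $c\leq(k+1)(k+2)$. If $c=1$, the directed $3$-cycle contradicts (b). So assume that $c\geq2$, and let $s=\min\{k+2,c\}\geq2$.

We build a graph $G$ from a clique $C$ of size $c-1$, a clique $Q$ of size $c$, and an independent set $\{v_1,\dots,v_s\}$, all disjoint. As $s\leq c\leq s(k+1)$, we can partition $Q$ into non-empty sets $Q_1,\dots,Q_s$ of size at most $k+1$. Join each $v_i$ to all of $C\cup Q_i$. Every degree is at most $c+k=\Delta$.

In a $c$-colouring of $G$, all the $v_i$ would take the colour missing from $C$, which leaves only $c-1$ colours for $Q$. So $G$ is not $c$-colourable. Each closed neighbourhood has the form $C\cup\{v_1,\dots,v_s\}$, $Q\cup\{v_i\}$ or $C\cup Q_i\cup\{v_i\}$. Since $Q_i\neq Q$, these sets are all $c$-colourable. Viewed as a symmetric digraph, $G$ contradicts (b).
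\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:obstructions}]
Each digraph in the statement has dichromatic number $\Delta-k+1$, which gives one direction. Conversely, suppose that $\dic(D)>\Delta-k$. By Theorem~\ref{thm:main}, some set $N^\pm[v]$ contains a vertex-critical subdigraph $H$ with $\dic(H)=\Delta-k+1$. Since $\min\{d^+(v),d^-(v)\}\leq\Delta$, we have $|V(H)|\leq\Delta+1$.

Let $F$ be obtained from $H$ by deleting its universal vertices. Then $H=F\boxplus\bidK_m$ with $m=\Delta-k+1-\dic(F)$, and
\[
|V(F)|-\dic(F)=|V(H)|-\dic(H)\leq k.
\]
The digraph $F$ is vertex-critical and has no universal vertex, so $|V(F)|\geq\frac43\dic(F)$ by Lemma~\ref{lem:universal}. Hence $\dic(F)\leq3k$ and $|V(F)|\leq4k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complexity}]
Suppose that $(k+2)^2\leq\Delta+1$. Deleting the sources and sinks does not affect dicolourability, and leaves in- and out-degrees at most $\Delta^2$. By Theorem~\ref{thm:main}, it then suffices to test each set $N^\pm[v]$, which takes constant time per vertex. If $(k+1)(k+2)>\Delta$, the problem is in NP, and it is NP-hard on symmetric digraphs by Theorem~\ref{thm:ehk}. Finally, if $k$ satisfies neither condition, then $(k+1)(k+2)\leq\Delta<(k+2)(k+3)$, and this determines $k$.
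\end{proof}

\end{document}
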